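\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Ks}{K^{\mathrm{sep}}}

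\title{Jumps of unirational groups and Frobenius orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field is algebraically closed of characteristic $p>0$. Overkamp and Vanni proved that Edixhoven's jumps are rational for unirational wound commutative $K$-groups and for Abelian varieties with potentially totally multiplicative reduction. We give a short proof of this theorem, including the bound on the denominators. Working with tame extensions of degree $p^r-1$ makes it unnecessary to bound inseparable degrees, so no intersection theory is needed. A lemma on additive polynomials replaces the duality theory of unipotent groups. We also recover the rationality of the motivic zeta function, again without duality.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complete discretely valued field $K$ with valuation ring $\Og_K$, and assume that its residue field $k$ is algebraically closed of characteristic $p>0$. All group schemes are taken to be commutative. A smooth connected algebraic $K$-group $G$ is \emph{wound} if it has no subgroup isomorphic to $\Ga$. For $d$ prime to $p$, write $K(d)$ for the extension of degree $d$ inside a fixed separable closure $\Ks$. If $G$ is wound, then $G_{K(d)}$ has a N\'eron lft-model $\sG(d)$ for every such $d$ \cite[10.2, Theorem 2]{BLR}. We put $\sG:=\sG(1)$.

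Edixhoven \cite{Ed} compared these models by means of a filtration of $\sG_k$ indexed by $\Z_{(p)}\cap[0,1]$. The dimension of its terms drops at finitely many real numbers, the \emph{jumps} of $G$, and he asked whether they are rational. Positive answers have been obtained for
\begin{enumerate}
\item tamely ramified semiabelian varieties \cite{Ed,HN11};
\item Jacobians of smooth projective curves of index one \cite{HN16,EHN}, and of certain singular curves \cite{Ov};
\item unirational wound groups, in particular all tori, and Abelian varieties with potentially totally multiplicative reduction \cite{OV}.
\end{enumerate}
The last item is the main theorem of Overkamp and Vanni \cite[Theorem A]{OV}, and our purpose is to prove it more simply. We say that a finite normal extension $M/K$, possibly inseparable, \emph{splits} an affine group $G$ if $G$ is a quotient of $\Res_{M/K}\Gm^s$ for some $s$.

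\begin{maintheorem}[Overkamp--Vanni; Theorems \ref{tori}, \ref{abelian} and \ref{unirational}]\label{A}
Let $G$ be a smooth connected wound $K$-group, and let $j$ be one of its jumps.
\begin{enumerate}[(i)]
\item If $G$ is unirational, then some finite normal extension $M/K$ splits $G$, and $[M:K]j\in\Z$ for every such $M$. For a torus, one may take for $M$ the usual splitting field.
\item If $G$ is an Abelian variety with totally multiplicative reduction over a finite Galois extension $L/K$, then $[L:K]j\in\Z$.
\end{enumerate}
In particular, $j$ is rational in both cases.
\end{maintheorem}

In \cite{OV}, the bound in (i) is stated as $[L:K]j\in\Z$ for a Galois extension $L$ splitting $G$ ``in a suitable sense''. To obtain that form, take any finite Galois extension $L$, as large as desired, whose degree is divisible by $[M:K]$; for inseparable $M$ these exist by Artin--Schreier theory. The inseparable degree of $M$ cannot be ignored, since $1/p$ is a jump of $\Res_{K^{1/p}/K}\Gm$ in characteristic $p$ \cite[Lemma 6.5]{OV}.

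The proof in \cite{OV} is the only earlier one known to us, and we keep its starting point. One covers $G$ by Weil restrictions of $\Gm$ and observes that, on special fibres, the cover changes the weights of the tame Galois action only by powers of $p$. Overkamp and Vanni establish this by analysing equivariant torsors under infinitesimal group schemes. They then bound the powers of $p$, uniformly in $d$, by intersection theory on a compactification \cite[Sections 3--6]{OV}. For groups other than tori, their cover comes from the classification of unirational wound unipotent groups up to relative perfection \cite{OS}, which rests on Suzuki's duality \cite{Suz}.

Our main observation is that the powers of $p$ need not be bounded at all, provided that $d$ is chosen well (Proposition \ref{orbits}). The comparison of weights then reduces to a remark about isogenies of one-dimensional groups. We construct the cover directly, using the $C_1$ property of $K$. No result of \cite{OV}, \cite{OS} or \cite{Suz} enters the proofs.

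The same cover gives the second theorem of \cite{OV}. The \emph{motivic zeta function} of Halle and Nicaise \cite{HN11} is
$$Z_G(x):=\sum_{p\nmid d}[\sG(d)_k^{\mathrm{qc}}]\,\LL^{\ord_G(d)}x^d\in K_0(\mathrm{Var}_k)[\![x]\!].$$
Here $\LL=[\mathbf{A}^1_k]$, the scheme $\sG(d)_k^{\mathrm{qc}}$ is the union of the components of finite order in $\sG(d)_k$, and $\ord_G(d)$ is the length of the cokernel of $\Lie\sG\otimes\Og_{K(d)}\to\Lie\sG(d)$.

\begin{maintheorem}[Overkamp--Vanni; Theorem \ref{zeta}]\label{B}
For every group $G$ as in Theorem \ref{A} (i) or (ii), the series $Z_G(x)$ is rational.
\end{maintheorem}

Theorem \ref{A} is proved in Sections 2--4, and Theorem \ref{B} in Section 5. We do not treat the further results of \cite{OV}, such as the comparison between the jumps of a torus and those of a quotient, or the results for imperfect residue fields.

\section{Background}

\subsection{Edixhoven's filtration}

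Let $G$ be smooth, connected and wound, and let $\fm_d$ be the maximal ideal of $\Og_{K(d)}$. Edixhoven's filtration (\cite[Section 5]{Ed}, \cite[Section 4.1]{HN11}) is a decreasing family of smooth closed subgroups $\sF^\alpha\subseteq\sG_k$ such that
$$\sF^{a/d}(k)=\ker\big(\sG(k)\to\sG(d)(\Og_{K(d)}/\fm_d^a)\big)\qquad(p\nmid d,\ 0\le a\le d).$$
One has $\sF^0=\sG_k$ and $\sF^1=0$. We set $\sF^\alpha:=\sG_k$ for $\alpha<0$ and $\sF^\alpha:=0$ for $\alpha>1$. A real number $j$ is a \emph{jump} if $\dim\sF^\alpha-\dim\sF^\beta>0$ for all $\alpha<j<\beta$ with $\alpha,\beta\in\Z_{(p)}$. The least value of this difference is the \emph{multiplicity} of $j$.

The group $\mu_d=\Gal(K(d)/K)$ acts on $\fm_d/\fm_d^2$ through a faithful character $\chi$. By the N\'eron mapping property, it acts semilinearly on $\sG(d)$, hence by $k$-automorphisms on $\sG(d)_k$. We use the left action for which the reduction map $G(K(d))\to\sG(d)(k)$ is equivariant. When a cyclic group of order prime to $p$ acts on a smooth $k$-group $H$, its \emph{weights on $H$} are the characters occurring in $\Lie H$.

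For Theorem \ref{A}, we need only the following easy part of Edixhoven's description of the filtration.

\begin{lemma}\label{approx}
Let $j$ be a jump of $G$ and let $d$ be prime to $p$. There is an integer $a$ with $|a-dj|\le1$ such that either $a=0$, or $\chi^{-a}$ is a weight of $\mu_d$ on $\sG(d)_k$.
\end{lemma}

\begin{proof}
Let $a_-$ be the largest integer $<dj$ and $a_+$ the smallest integer $>dj$. As $j$ is a jump, $\sF^{a/d}(k)\ne\sF^{(a+1)/d}(k)$ for some $a$ with $a_-\le a<a_+$. Then $0\le a<d$ and $|a-dj|\le1$. Suppose that $a\ge1$. A point of the first group outside the second has non-zero image in
$$\ker\big(\sG(d)(\Og_{K(d)}/\fm_d^{a+1})\to\sG(d)(\Og_{K(d)}/\fm_d^{a})\big)=\Lie\sG(d)_k\otimes_k\fm_d^a/\fm_d^{a+1}.$$
This image is $\mu_d$-invariant, because the point lifts to $G(K)$. Hence $\chi^{-a}$ occurs in $\Lie\sG(d)_k$.
\end{proof}

\subsection{Covers by induced groups}

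We shall use two standard facts. Both remain true over any finite extension of $K$.
\begin{itemize}
\item[(F1)] The field $K$ is $C_1$: a form of positive degree with more variables than its degree has a non-trivial zero \cite{Lang}. Consequently, the norm map of any finite extension of $K$ is surjective, and $H^i(K,T)=0$ for every torus $T$ and every $i\ge1$ (\cite[X, \S7]{Serre}, \cite[Lemma 4.3]{Chai}).
\item[(F2)] Weil restriction along a finite extension $M/K$ commutes with the formation of N\'eron lft-models and preserves their component groups. In particular, the model of $\Res_{M/K}\Gm$ has identity component $\Res_{\Og_M/\Og_K}\Gm$ and component group $M^\times/\Og_M^\times=\Z$ (\cite[7.6, Proposition 6; 10.1, Example 5]{BLR}, \cite[Proposition A.5.9]{CGP}).
\end{itemize}

\begin{definition}
An \emph{induced group} is a finite product $P=\prod_\nu\Res_{M_\nu/K}\Gm$, where the $M_\nu/K$ are finite field extensions, not necessarily separable. A homomorphism $P\to G$ is an \emph{$n$-cover} if every $[M_\nu:K]$ divides $n$ and $P(K(d))\to G(K(d))$ is surjective for all $d$ prime to $p$.
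\end{definition}

\subsection{Outline of the proof}

Suppose that $G$ has an $n$-cover, and assume for this sketch that $n$ is a power of $p$.
\begin{enumerate}
\item The weights of $\mu_d$ on $\sG(d)_k$ have the form $\chi^{ip^e}$ with $0\le i<n$. We make no attempt to control $e$.
\item For $d=p^r-1$, the powers of $p$ modulo $d$ are just $1,p,\dots,p^{r-1}$. Thus $ip^e/d$ is close to the closed set $S=\{i/p^s:0\le i<n,\ s\ge0\}+\Z$, whatever $e$ may be. Lemma \ref{approx} then gives $-j\in S$ for each jump $j$, so $j$ is rational.
\item The same argument over a tame extension of $K$ gives $j\in S$, and $S\cap(-S)=\frac1n\Z$.
\end{enumerate}
These steps are carried out in Section 3, and the covers are constructed in Section 4.

\section{Weights and Frobenius orbits}

\begin{lemma}\label{isogeny}
Let $f\colon H\to H'$ be a surjective homomorphism of smooth connected $k$-groups, equivariant for a cyclic group $\Gamma$ of order prime to $p$. Suppose that $H$ has a filtration by $\Gamma$-stable smooth connected subgroups with one-dimensional quotients. Then every weight on $H'$ equals $\psi^{p^e}$ for some weight $\psi$ on $H$ and some $e\ge0$.
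\end{lemma}

\begin{proof}
The images of the given subgroups filter $H'$, with quotients of dimension at most one. Since $\Lie$ is exact on short exact sequences of smooth groups, we may assume that $\dim H=\dim H'=1$. Then $f$ is an isogeny, and its ramification index at the origin is its inseparable degree $p^e$. If $\fn$ and $\fn'$ are the maximal ideals at the two origins, $f$ induces an equivariant isomorphism
\[\fn'/\fn'^2\cong\fn^{p^e}/\fn^{p^e+1}=(\fn/\fn^2)^{\otimes p^e}.\qedhere\]
\end{proof}

Fix a positive integer $n$, and write $n=mq$ with $q$ a power of $p$ and $p\nmid m$. Given $r\ge1$ and a positive multiple $u$ of $m$ prime to $p$, put
$$d:=u(p^r-1),\qquad\Gamma:=\Gal(K(d)/K(u)).$$
The restriction of $\chi$ to $\Gamma$, still denoted by $\chi$, has order $p^r-1$.

\begin{definition}
A smooth connected wound group $G$ satisfies \emph{condition $(W_n)$} if, for all $u$ and $r$ as above, each weight of $\Gamma$ on $\sG(d)_k$ has the form $\chi^{ip^e}$ with $0\le i<q$ and $0\le e<r$.
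\end{definition}

\begin{proposition}\label{weights}
If $G$ has an $n$-cover, then $G$ satisfies $(W_n)$.
\end{proposition}

\begin{proof}
Let $P\to G$ be an $n$-cover, and let $\sP(d)$ be the N\'eron lft-model of $P_{K(d)}$. By Hensel's lemma, $\sP(d)(k)\to\sG(d)(k)$ is surjective. So the cokernel of $\sP(d)_k^0\to\sG(d)_k^0$ is a smooth connected group whose $k$-points form a subquotient of the finitely generated group $\pi_0(\sP(d)_k)$. A non-zero smooth connected $k$-group has infinitely many torsion points, so this cokernel vanishes.

We next describe $\sP(d)_k^0$. A finite extension of $K$ of degree $m'q'$, with $m'\mid m$ and $q'\mid q$, contains $K(m')$. Its tensor product with $K(u)$ is therefore a product of fields of degree $q'$ over $K(u)$. Hence $P_{K(u)}$ is a product of groups $\Res_{M'/K(u)}\Gm$ with $q'=[M':K(u)]$ dividing $q$.

Consider one such factor. The algebra $E:=M'\otimes_{K(u)}K(d)$ is a field, totally ramified of degree $q'$ over $K(d)$, and $\Gamma=\Gal(E/M')$. Let $\psi$ be the character of $\Gamma$ on $\fm_E/\fm_E^2$. Since $\fm_d\Og_E=\fm_E^{q'}$, we have $\psi^{q'}=\chi$. As $p^r\equiv1$ modulo $|\Gamma|$, it follows that $\psi=\chi^{p^b}$ for some $b\ge0$.

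By (F2), the corresponding factor of $\sP(d)_k^0$ is the unit group of the $k$-algebra $\Og_E/\fm_E^{q'}$. The subgroups $1+\fm_E^i$ give a $\Gamma$-stable filtration with one-dimensional quotients, whose weights are $\psi^i=\chi^{ip^b}$ for $0\le i<q'$. Now apply Lemma \ref{isogeny} to $\sP(d)_k^0\to\sG(d)_k^0$, and reduce the exponent of $p$ modulo $r$.
\end{proof}

\begin{proposition}\label{orbits}
If $G$ satisfies $(W_n)$, then $nj\in\Z$ for every jump $j$ of $G$.
\end{proposition}

\begin{proof}
The set
$$S:=\{i/p^s: 0\le i<q,\ s\ge0\}+\Z$$
is closed in $\mathbf{R}$, since modulo $\Z$ it consists of finitely many sequences tending to $0\in S$. We claim that
\begin{equation}\label{inS}
-uj\in S\quad\text{for every positive multiple $u$ of $m$ prime to $p$.}
\end{equation}
Let $r\ge1$, and let $a$ be the integer given by Lemma \ref{approx} for $d=u(p^r-1)$. By $(W_n)$, there are $0\le i<q$ and $0\le e<r$ such that $z:=(a+ip^e)/(p^r-1)$ is an integer (if $a=0$, take $i=0$). Then
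$$\Big|uj+\frac{i}{p^{r-e}}-z\Big|\le\frac{|dj-a|}{p^r-1}+\Big(\frac{ip^e}{p^r-1}-\frac{ip^e}{p^r}\Big)\le\frac{1+i}{p^r-1}\le\frac{q}{p^r-1}.$$
Thus $-uj$ lies within $q/(p^r-1)$ of $S$. Letting $r\to\infty$ proves \eqref{inS}.

Taking $u=m$, we get $-mj\in S$, so $p^hmj\in\Z$ for some $h\ge1$. Taking $u=m(p^h-1)$, we get $mj\in S$ as well. An element of $S$ outside $\frac1q\Z$ has fractional part $i/p^s$ with $0<i<q$ and $p^s\ge pq$, and this lies strictly between $0$ and $\frac12$. The fractional parts of $mj$ and $-mj$ cannot both lie in that interval. Hence $mj\in\frac1q\Z$.
\end{proof}

\section{Rationality of jumps}

\subsection{Algebraic tori}

\begin{theorem}\label{tori}
Let $T$ be a torus and $L/K$ a Galois extension of degree $n$ such that $T_L\cong\Gm^s$. Then the norm map $\Res_{L/K}T_L\to T$ is an $n$-cover, and $nj\in\Z$ for every jump $j$ of $T$.
\end{theorem}

\begin{proof}
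Over $L$, the norm map becomes the product map $T_L^n\to T_L$. So it is surjective and its kernel is a torus. By (F1), it is surjective on $K(d)$-points for all $d$. Apply Propositions \ref{weights} and \ref{orbits}.
\end{proof}

\subsection{Potentially totally multiplicative Abelian varieties}

\begin{theorem}\label{abelian}
Let $G$ be an Abelian variety with totally multiplicative reduction over a Galois extension $L/K$ of degree $n$. Then $nj\in\Z$ for every jump $j$ of $G$.
\end{theorem}

\begin{proof}
We reduce to tori, as in \cite{HN16,OV}. By rigid uniformisation, $G^{\mathrm{an}}$ is the quotient of $T^{\mathrm{an}}$ by an \'etale lattice, where $T$ is a $K$-torus which splits over $L$. The quotient map induces isomorphisms
\begin{equation}\label{unif}
\mathscr{T}(d)_k^0\cong\sG(d)_k^0
\end{equation}
on the identity components of the special fibres of the N\'eron lft-models \cite[Section 1 and Theorem 2.3]{BX}. These are $\mu_d$-equivariant, because the quotient map is defined over $K$. The torus $T$ satisfies $(W_n)$ by Theorem \ref{tori} and Proposition \ref{weights}. Hence so does $G$, and Proposition \ref{orbits} applies.
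\end{proof}

\subsection{Unirational wound groups}

It remains to construct covers of arbitrary unirational wound groups. For an affine algebraic $K$-group $W$, a subset $B\subseteq W(K)$ is \emph{bounded} if every regular function is bounded on it. Sums of two bounded sets, and images of bounded sets under morphisms, are bounded. We call $Y\subseteq W(K)$ \emph{cobounded} if $W(K)=Y+B$ for some bounded $B$. A unipotent group is \emph{split} if it is an iterated extension of copies of $\Ga$. We recall the following classical structure theory.
\begin{itemize}
\item[(F3)] Let $G$ be smooth, connected, affine and wound, with maximal torus $T$. Then $U:=G/T$ is unipotent and wound \cite[XVII, 6.1.1 and 7.2.1]{SGA3}. For a wound unipotent group $U$, the set $U(K)$ is bounded \cite[10.2, Theorem 1]{BLR}, and every morphism of schemes $\mathbf{A}^1_{\Ks}\to U_{\Ks}$ is constant \cite[Proposition B.3.2]{CGP}. The last property holds for $T$ as well, and hence for $G$.
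\item[(F4)] A smooth connected unipotent group becomes split over a finite extension, and quotients of split groups are split \cite[\S15]{Borel}. Torsors under split unipotent groups over affine schemes are trivial. In characteristic $p$, a split unipotent group killed by $p$ is a power of $\Ga$ \cite[Theorem B.2.5]{CGP}.
\end{itemize}

The next lemma is a known consequence of Rosenlicht's theory of generalised Jacobians (cf.\ \cite[10.3]{BLR}, \cite[Proposition 2.5]{Achet}). Only the case of the projective line is required, and we include the argument.

\begin{lemma}\label{splitting}
Every unirational wound group $G$ is split by a finite normal extension of $K$.
\end{lemma}

\begin{proof}
Let $h\in K[x]$ be squarefree and non-constant, put $X:=\mathbf{P}^1_K\setminus\{h=0\}$ and $A:=K[x]/(h)$, and let $\phi\colon X\to G$ be a morphism with $\phi(\infty)=0$. We first show that $\phi(X(K))$ lies in the image of a homomorphism from the induced group $\Res_{A/K}\Gm$.

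For $g\in\Ks[x]$ prime to $h$, let $\lambda(g)$ be the sum of the $\phi(z)$ over the roots $z$ of $g$, counted with multiplicity. Clearly $\lambda(gg')=\lambda(g)+\lambda(g')$. Let $V_N\subseteq\mathbf{A}_K^{N+1}$ be the open subscheme of polynomials of degree at most $N$ which are prime to $h$. Regarding these as binary forms of degree $N$ and summing $\phi$ over their divisors, we get a $K$-morphism $V_N\to\Sym^NX\to G$. It agrees with $\lambda$ because $\phi(\infty)=0$.

In particular, for any $g_1\in\Ks[x]$, the map $c\mapsto\lambda(g+chg_1)$ is a morphism on $\mathbf{A}^1_{\Ks}$, and so is constant by (F3). Thus $\lambda(g)$ depends only on $g$ modulo $h$. It follows that the morphism $\lambda\colon\Res_{A/K}\Gm=V_{\deg h-1}\to G$ is a homomorphism, as this can be checked on $\Ks$-points. For $c\in X(K)\setminus\{\infty\}$, it sends the class of $x-c$ to $\phi(c)$.

Now let $f\colon V\to G$ be dominant, with $V$ open in an affine space. After a translation, $f(v_0)=0$ for some $v_0\in V(K)$. Apply the above to the lines through $v_0$, with coordinates in which $v_0=\infty$. We find that each point of the dense set $f(V(K))$ lies in the image of a homomorphism from an induced group. Since products of induced groups are induced, such an image of maximal dimension contains all the others, and hence equals $G$.

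So $G$ is a quotient of some $\prod_\nu\Res_{M_\nu/K}\Gm$. Let $M$ be a finite normal extension containing all $M_\nu$. The norm maps $\Res_{M/K}\Gm\to\Res_{M_\nu/K}\Gm$ are surjective on $K$-points by (F1), hence surjective by density. Therefore $M$ splits $G$.
\end{proof}

To pass from surjectivity to surjectivity on rational points, we need two lemmas. Until the end of the proof of Proposition \ref{points}, we assume that $K$ has characteristic $p$, so that $K=k(\!(t)\!)$.

Let $f=\sum_{i=1}^sf_i(x_i)$, where each $f_i$ is a non-zero additive polynomial over $K$ with leading term $c_ix_i^{q_i}$. We call $f$ \emph{anisotropic} if its \emph{principal part} $\sum_ic_ix_i^{q_i}$ has no non-trivial zero in $K^s$. The reduction to anisotropic polynomials used below is due to Tits (see \cite[Appendix B.1]{CGP}), and the substitution which equalises the degrees appears in \cite{DK}. The link between the principal part and the size of the cokernel is familiar from Rosengarten's theory of permawound groups \cite{Ros}.

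\begin{lemma}\label{additive}
Let $f$ be anisotropic, and consider the map $f\colon K^s\to K$.
\begin{enumerate}[(i)]
\item Preimages of bounded sets are bounded.
\item If the image is cobounded, then $f$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a power of $p$ divisible by all $q_i$. The elements $t^l$ with $0\le l<q/q_i$ form a basis of $K$ over $K^{q/q_i}$. So the polynomial substitution $x_i=\sum_{l}t^ly_{il}^{q/q_i}$ is bijective on $K$-points, and it transforms the principal part of $f$ into that of the new polynomial. We may therefore assume that all $q_i$ equal $q$.

(i) The function $x\mapsto|\sum_ic_ix_i^q|^{1/q}$ is a norm on the $K$-vector space $K^s$. Since $K$ is complete, it is equivalent to the maximum norm $\|x\|$. The other terms of $f$ have degree less than $q$, so $|f(x)|\to\infty$ as $\|x\|\to\infty$.

(ii) Write $K=f(K^s)+B$ with $B$ bounded. Suppose that $s<q=[K:K^q]$, and choose $c\notin\sum_ic_iK^q$. Then $f(x)-cz^q$ is anisotropic. But for every $z\in K$ there is an $x$ with $f(x)-cz^q\in-B$, which contradicts (i). Hence $s\ge q$.

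For $b\in K$, the form $z^q(f(x/z)-b)$ has degree $q$ in $s+1>q$ variables. By (F1), it has a non-trivial zero $(x,z)$. Its restriction to $z=0$ is the principal part of $f$, so $z\ne0$ and $f(x/z)=b$.
\end{proof}

\begin{lemma}\label{cobounded}
Let $\theta\colon W\to W'$ be a homomorphism of split unipotent $K$-groups. If $\theta(W(K))$ is cobounded, then it equals $W'(K)$.
\end{lemma}

\begin{proof}
We use induction on $\dim W'$, the case $W'=0$ being trivial. Write $W'(K)=\theta(W(K))+B$ with $B$ bounded, and choose a surjection $\pi\colon W'\to\Ga$ with split kernel $W_1'$. The homomorphism $\pi\theta$ factors through $W/pW$, which is a power of $\Ga$ by (F4). Choose coordinates on $W/pW$ in which $\pi\theta$ is given by $f=\sum_{i=1}^sf_i(x_i)$, with all $f_i\ne0$ and $\sum_i\deg f_i$ minimal. There may be further coordinates which do not occur in $f$.

This $f$ is anisotropic. Otherwise, let $(a_i)$ be a non-trivial zero of its principal part, and choose $l$ with $q_l$ maximal subject to $a_l\ne0$. The automorphism
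$$x_l\mapsto a_lx_l,\qquad x_i\mapsto x_i+a_ix_l^{q_l/q_i}\quad(i\ne l,\ a_i\ne0)$$
cancels the term of degree $q_l$ in $f_l$ and leaves the other $f_i$ unchanged, contradicting minimality.

We have thus written $\pi\theta=f\rho$, where $\rho\colon W\to\Ga^s$ is surjective. Its kernel $W_1$ is an extension of a power of $\Ga$ by $pW$, hence split. By (F4), $\rho$ has a section $\sigma$ as a morphism of schemes, and $\pi$ is surjective on $K$-points. So $K=f(K^s)+\pi(B)$, and $\pi\theta$ is surjective on $K$-points by Lemma \ref{additive} (ii).

It remains to show that $\theta(W_1(K))=W_1'(K)$. Write $w'\in W_1'(K)$ as $\theta(w)+b$ with $w\in W(K)$ and $b\in B$. Then $\rho(w)$ lies in $B':=f^{-1}(-\pi(B))$, which is bounded by Lemma \ref{additive} (i). The element $w_1:=w-\sigma\rho(w)$ of $W_1(K)$ satisfies
$$w'-\theta(w_1)\in\big(B+\theta\sigma(B')\big)\cap W_1'(K).$$
Hence $\theta(W_1(K))$ is cobounded in $W_1'(K)$, and the induction hypothesis applies.
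\end{proof}

\begin{proposition}\label{points}
A surjective homomorphism from an induced group $P$ to a wound unipotent group $U$ is surjective on $K$-points.
\end{proposition}

\begin{proof}
The homomorphism factors through the quotient $Q$ of $P$ by its maximal torus. By (F1), $P(K)\to Q(K)$ is surjective. Moreover, $H^1(K,P)=0$ by Hilbert's Theorem 90, so (F1) gives $H^1(K,Q)=0$; this computation also appears in \cite{OV,LZ}.

Choose a finite extension $K'/K$ over which the unipotent group $Q$ is split. Then $Q$ is a closed subgroup of the split unipotent group $W:=\Res_{K'/K}Q_{K'}$. Let $\theta\colon W\to W'$ be the quotient by $\ker(Q\to U)$. Then $W'$ is split and contains $U$, and we have $\theta^{-1}(U)=Q$ and $W'/U=W/Q$.

Since $H^1(K,Q)=0$, the map $W(K)\to(W'/U)(K)$ is surjective. Therefore
$$W'(K)=\theta(W(K))+U(K).$$
As $U(K)$ is bounded, Lemma \ref{cobounded} shows that $\theta$ is surjective on $K$-points. In particular, every point of $U(K)$ has a preimage in $W(K)$, and this preimage lies in $Q(K)$.
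\end{proof}

We now allow $K$ to have any characteristic again.

\begin{theorem}\label{unirational}
Let $G$ be a unirational wound group, split by a normal extension $M/K$ of degree $n$. Then $G$ has an $n$-cover, and $nj\in\Z$ for every jump $j$ of $G$.
\end{theorem}

\begin{proof}
Let $T$ and $U$ be as in (F3), and choose a surjection $P:=\Res_{M/K}\Gm^s\to G$. Let $L$ be the separable closure of $K$ in $M$, which is Galois over $K$. The maximal torus $\Res_{L/K}\Gm^s$ of $P$ maps onto $T$, so $T_L$ is split.

For every $d$ prime to $p$, the map $P(K(d))\to U(K(d))$ is surjective. In characteristic $p$, this is Proposition \ref{points} over $K(d)$; in characteristic $0$, we have $U=0$. Together with Theorem \ref{tori}, this shows that
$$P\times\Res_{L/K}T_L\to G$$
is an $n$-cover. Propositions \ref{weights} and \ref{orbits} now give the claim on the jumps.
\end{proof}

In view of Lemma \ref{splitting}, the proof of Theorem \ref{A} is complete.

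\section{Motivic zeta functions}

Write $\Phi(d)$ for the component group of $\sG(d)_k$, and $t(d)$ for the dimension of the maximal torus of $\sG(d)_k^0$. In \cite[Section 7]{OV}, the component groups of unirational groups are controlled by duality. We use instead the cover and the trace map; the latter was applied to component groups in \cite[Section 5]{HN10}.

\begin{lemma}\label{periodic}
Let $G$, $M$ and $n$ be as in Theorem \ref{unirational}. Let $d$ be prime to $p$, and put $\delta:=\gcd(d,n)$. Then $\Phi(d)\cong\Phi(\delta)$, and $[\sG(d)_k^0]=[\sG(\delta)_k^0]$ in $K_0(\mathrm{Var}_k)$.
\end{lemma}

\begin{proof}
The extension $M/K(\delta)$ splits $G_{K(\delta)}$, so we may replace $K$ by $K(\delta)$ and assume that $\delta=1$. Keep the notation of the previous proof. If $p^b$ kills $U$, then multiplication by $p^b[L:K]$ on $G$ factors as
$$G\to T\to\Res_{L/K}T_L\to T\to G.$$
The middle group has torsion-free component groups by (F2). Hence neither $\Phi(d)$ nor $\Phi(1)$ has $\ell$-torsion for a prime $\ell\nmid pn$.

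By (F2), the trace $\Res_{K(d)/K}G_{K(d)}\to G$ induces a map $\tau\colon\Phi(d)\to\Phi(1)$. We claim that $\tau$ is surjective and that $\mu_d$ acts trivially on $\Phi(d)$. Since $G$ has an $n$-cover, it suffices to check this for $\Res_{E/K}\Gm$ with $[E:K]\mid n$. In that case $E\otimes_KK(d)$ is a field, its norm to $E$ is surjective, and $\mu_d$ preserves its valuation. This proves the claim. The composite of $\tau$ with the natural map $\Phi(1)\to\Phi(d)$ is therefore $\sum_{\zeta\in\mu_d}\zeta=d$. It is injective because $d$ is prime to $pn$. Hence $\tau$ is an isomorphism.

The group $\sG(d)_k^0$ is affine, being a quotient of an affine group by the proof of Proposition \ref{weights}. It is thus the product of $\Gm^{t(d)}$ and a split unipotent group, and its class is $(\LL-1)^{t(d)}\LL^{\dim G-t(d)}$. For a prime $\ell\nmid pn$, Hensel's lemma and the first paragraph give
$$\#G(K(d))[\ell]=\#\sG(d)(k)[\ell]=\ell^{t(d)},$$
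and likewise for $d=1$. All points of $G[\ell]=T[\ell]$ are defined over $L$, and $L\cap K(d)=K$. Hence $t(d)=t(1)$.
\end{proof}

The summation below follows \cite{HN16,OV}.

\begin{theorem}\label{zeta}
Let $G$ and $n$ be as in Theorem \ref{abelian} or Theorem \ref{unirational}. Let $c$ be the sum of the jumps of $G$, counted with multiplicity, and put $N:=pn$. Then
$$Z_G(x)\in K_0(\mathrm{Var}_k)\Big[x,\frac{1}{1-\LL^{Nc}x^N}\Big].$$
\end{theorem}

\begin{proof}
By \cite[Sections 4--5]{Ed} and \cite[Section 4.1]{HN11}, we have $\Lie\sG=(\Lie\sG(d))^{\mu_d}$, and for $0\le a<d$ the character $\chi^{-a}$ occurs in $\Lie\sG(d)_k$ with multiplicity $\dim(\sF^{a/d}/\sF^{(a+1)/d})$. Computing the invariants in a basis of eigenvectors of $\Lie\sG(d)$ gives
$$\ord_G(d)=\sum_{a=0}^{d-1}a\dim(\sF^{a/d}/\sF^{(a+1)/d})=\sum_{a\ge1}\dim\sF^{a/d}.$$
List the jumps with multiplicity as $j_1,\dots,j_g$. For $\alpha>0$, the function $\alpha\mapsto\dim\sF^\alpha$ is the sum of the indicator functions of intervals $I_1,\dots,I_g$, where $I_\nu$ is $(0,j_\nu)$ or $(0,j_\nu]$. Thus $\ord_G(d)=\sum_\nu\#(\Z\cap dI_\nu)$. Since every $Nj_\nu$ is an integer, we obtain
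$$\ord_G(d+N)=\ord_G(d)+Nc.$$

Fix $d_0\in\{1,\dots,N\}$ prime to $p$. Along the progression $d=d_0+\lambda N$, the number $\delta=\gcd(d,n)$ is constant. So is the class $[\sG(d)_k^0]$, by Lemma \ref{periodic} and \eqref{unif}. With $y:=\LL^{Nc}x^N$, this progression contributes
$$[\sG(d_0)_k^0]\,\LL^{\ord_G(d_0)}x^{d_0}\sum_{\lambda\ge0}\#\Phi(d_0+\lambda N)_{\mathrm{tors}}\;y^\lambda$$
to $Z_G(x)$.

For unirational $G$, the coefficients of the last sum are constant by Lemma \ref{periodic}. For an Abelian variety as in Theorem \ref{abelian}, the degree $d/\delta$ is prime to $[L:K(\delta)]$, so \cite[Theorem 5.7]{HN10} gives $\#\Phi(d)=(d/\delta)^{t(\delta)}\#\Phi(\delta)$. In both cases the coefficients are the values of a polynomial in $\Z[\lambda]$, so the sum lies in $\Z[y,(1-y)^{-1}]$. Adding the contributions of the finitely many $d_0$ proves the theorem.
\end{proof}

\end{document}
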